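\documentclass{amsart}
\usepackage[letterpaper, margin=1.3in]{geometry}
\usepackage{amssymb, mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tcX}{\widetilde{\cX}}
\newcommand{\tcY}{\widetilde{\cY}}
\newcommand{\tcF}{\widetilde{\cF}}
\newcommand{\tcL}{\widetilde{\cL}}
\newcommand{\bcL}{\overline{\cL}}
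\newcommand{\tgamma}{\widetilde{\gamma}}
\newcommand{\bga}{\boldsymbol{\gamma}}
\newcommand{\tbga}{\widetilde{\boldsymbol{\gamma}}}
\newcommand{\bpsi}{\bar{\psi}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\vd}{\vec{d}}
\newcommand{\vnu}{\vec{\nu}}
\newcommand{\Mbar}{\overline{\cM}}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\inner}[1]{\langle #1 \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Open/Closed Correspondence beyond Toric Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

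\begin{abstract}
Liu and Yu identified the disk invariants of an outer Aganagic-Vafa brane in a toric Calabi-Yau 3-orbifold with specializations of equivariant invariants of a toric Calabi-Yau 4-orbifold. We prove the correspondence for every semi-projective Calabi-Yau 3-orbifold with a volume-preserving $\mathbb{C}^*$-action, and for circle-invariant Lagrangians of any topology in a regular level of the moment map. Inner branes are a special case. The closed invariants are ordinary, non-equivariant counts of rational curves meeting a Lagrangian thimble. We then recover the open invariants of all genera and winding profiles from Hodge integrals on the same 4-orbifold, and give a descendant form of the disk correspondence in every dimension, with no Calabi-Yau condition.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sect:Intro}

The \emph{open/closed correspondence} of Mayr \cite{Mayr01} and Lerche-Mayr \cite{LM01} asserts that counting disks in a Calabi-Yau 3-fold amounts to counting rational curves in a Calabi-Yau 4-fold. Liu and Yu proved it for outer Aganagic-Vafa branes in toric 3-folds \cite{LY21}, and then in toric 3-orbifolds with any rational framing \cite{LY22}. Yu-Zhang-Zong \cite{YZZ25} treated genus-zero maps bounded by $s$ outer branes, using a toric orbifold of dimension $3+s$, and Yu \cite{Yu25} developed the Hodge-theoretic side. Versions are also known for the quintic \cite{AL23} and for the projective line \cite{Zong25, YZ25}. In higher genus, Zhou \cite{Zhou26} proved a different duality, between two toric 3-folds.

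The proofs in \cite{LY21, LY22, YZZ25} compare sums over decorated graphs, so they need isolated fixed points and isolated invariant curves. In this paper we show that the framing circle alone suffices. This removes the toric hypothesis on the target and the outer Aganagic-Vafa hypothesis on the brane. It also gives the extra closed insertion of \cite{LY22} a geometric meaning.

\subsection{Numerical correspondence for orbifolds with a circle action}
Let $\cX$ be a semi-projective Calabi-Yau 3-orbifold with an action of $T=\bC^*$ preserving the holomorphic volume form. A connected circle-invariant Lagrangian lies in a level of the moment map $\mu$. We consider \emph{invariant branes}: invariant Lagrangians $\cL$ in a regular level $\mu^{-1}(0)$, subject to a condition at infinity (Definition \ref{def:Brane}). The condition holds for compact Lagrangians and for all framed Aganagic-Vafa branes. Put
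$$
\cS=\cX/\!\!/T,\qquad \tcX=(\cX\times\bC^2)/\!\!/T,\qquad t\cdot(x,a,b)=(tx,ta,t^{-1}b).
$$
Then $\tcX$ is a semi-projective Calabi-Yau 4-orbifold. The function $\pi=ab$ exhibits it as a degeneration of $\cX=\pi^{-1}(1)$, with critical locus $\cS$. The brane collapses onto $\bcL=[\cL/S^1]\subset\cS$, sweeping out the Lagrangian \emph{thimble}
$$
\tcL=\{[x,a,\bar a]: x\in\cL,\ a\in\bC\}\subset\tcX.
$$

Each boundary circle of a circle-invariant open map covers an orbit in $\cL$. It has a winding number $d\in\bQ\setminus\{0\}$ and a \emph{sector} $\nu$, which is a component of the inertia stack of $\bcL$. Filling the boundary circles inside $\tcL$ gives a degree $\beta\in H_2(\tX;\bZ)$. The sector determines a component of the inertia stack of $\tcL$, with Poincar\'e dual $\theta_\nu\in H^4_{\CR}(\tcX)$. For the untwisted sector of a connected brane, $\theta_\nu=[\tcL]$.

\begin{theorem}[See Theorem \ref{thm:Disk}]\label{thm:IntroDisk}
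Let $\gamma_1,\dots,\gamma_n\in H^2_{\CR,T}(\cX)$, with canonical lifts $\tgamma_1,\dots,\tgamma_n$ to $\tcX$. For every sector $\nu$ and every class $\beta$ of winding $d\neq0$,
$$
\inner{\gamma_1,\dots,\gamma_n}^{\cX,\cL}_{0,\beta,(d,\nu)}
=\int_{[\Mbar_{0,n+1}(\tcX,\beta)]^\vir}\prod_{i=1}^n\ev_i^*\tgamma_i\cdot\ev_{n+1}^*\theta_\nu .
$$
The integral on the right is non-equivariant, and its integrand has compact support.
\end{theorem}

For an outer Aganagic-Vafa brane, $\tcX$ is the 4-orbifold of \cite{LY22} and we recover \cite[Theorem 1.1]{LY22}; see Remark \ref{rem:Toric}. There the closed invariant is a rational function of three weights, restricted twice, and mirror symmetry is used to show that the restriction exists. The non-equivariant description is thus additional information even in that case.

Inner branes are mentioned in a footnote of \cite{LY22}. For them, Theorem \ref{thm:IntroDisk} gives one 4-orbifold that accounts for windings of both signs. It also applies to non-toric local surfaces, non-abelian quotients $[\bC^3/G]$, and conic bundles (Section \ref{sect:Examples}). Theorem \ref{thm:Disk} allows descendant insertions as well.

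\subsection{Higher genus and several boundary components}
A second torus $T_\epsilon$ acts on $\tcX$ by scaling $b$. Let $\su,\epsilon$ be the equivariant parameters of $T,T_\epsilon$, and let $\Lambda_g(\epsilon)=\epsilon^g+\lambda_1\epsilon^{g-1}+\dots+\lambda_g$.

\begin{theorem}[See Theorem \ref{thm:AllGenus}]\label{thm:IntroAllGenus}
The equivariant integral of $\Lambda_g(\epsilon)$ over genus-$g$ stable maps to $\tcX$ of non-zero degree, with $h\geq1$ marked points constrained to $\bcL$, is divisible by $\epsilon^{2g+h-1}$. The coefficient of $\epsilon^{2g+h-1}$ is an explicit sum of open invariants of $(\cX,\cL)$ of genus $g$ with $h$ boundary components. As the descendants at the $h$ points vary, these coefficients determine the open invariant of every winding profile.
\end{theorem}

Up to the factor $(-1)^{g-1}\epsilon$, these integrals are the invariants of the Calabi-Yau 5-orbifold $\tcX\times\bC$, with weight $-\epsilon$ on $\bC$.

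\subsection{Targets of arbitrary dimension}
The construction of $\tcX$ and $\tcL$ uses neither the dimension nor the volume form. Let $\sw$ be the equivariant class of the divisor $\{a=0\}$.

\begin{theorem}[See Theorem \ref{thm:General}]\label{thm:IntroGeneral}
Let $\cL$ be an invariant brane in any semi-projective orbifold $\cX$ with a $T$-action. The disk correspondence holds $T$-equivariantly when $\theta_\nu$ is replaced by $(-d\bpsi/\sw)^m\theta_\nu$ with $m$ sufficiently large. In general one cannot take $m=0$.
\end{theorem}

\subsection{Method and related work}
We place the fixed open maps in an algebraic family over the base of $\pi$. Its central fiber is part of the fixed locus of closed maps to $\tcX$, and conservation of number replaces the matching of graphs. In the Calabi-Yau case the rest of the fixed locus contributes nothing, because $\cS$ is a holomorphic symplectic surface and its non-closed orbits form at most a curve.

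Several ingredients come from elsewhere. The family $\pi$ is Braverman's holomorphic form \cite{Braverman99} of Lerman's symplectic cut \cite{Lerman95}. Cassia-Longhi-Zabzine \cite{CLZ23, CLZ24} related cuts of toric Calabi-Yau 3-folds, and this 4-fold, to disk potentials through gauged linear sigma models. Cuts were used earlier in open Gromov-Witten theory in \cite{Tehrani10}. Replacing boundaries by tangency conditions goes back to Li-Song \cite{LS01}. Lemma \ref{lem:Tails} is a form of the edge computation in \cite{LY22} and of the log/local principle \cite{vGGR19}. Counting powers of $\epsilon$ follows \cite{LY21, LY22}, and for opposite weights on 5-folds see \cite{BS24, Schuler26}.

As in \cite{KL01, FLT12, LY22}, our open invariants are defined by the localization formula. We make no claim about pairs without a circle action, and we do not treat the B-model.

\subsection{Organization of the paper}
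Section \ref{sect:Construction} constructs $\tcX$ and $\tcL$, and Section \ref{sect:GW} defines the invariants. Theorems \ref{thm:IntroDisk} and \ref{thm:IntroGeneral} are proved in Section \ref{sect:Numerical}, and Theorem \ref{thm:IntroAllGenus} in Section \ref{sect:AllGenus}. The appendix contains a vanishing result for Hurwitz-Hodge bundles.

\section{Geometry and constructions}\label{sect:Construction}

An orbifold is a connected, smooth, separated Deligne-Mumford stack of finite type over $\bC$ with trivial generic stabilizer. It is \emph{semi-projective} if its coarse space is projective over an affine variety. Coarse spaces are denoted by roman letters, $\cI\cZ$ is the rigidified inertia stack of $\cZ$, and cohomology has rational coefficients. Fixed loci in stacks are taken after a finite cover of the torus, so weights may be rational.

\subsection{The orbifold $\cX$ and its invariant branes}
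Let $\cX$ be a semi-projective orbifold with a faithful action of $T=\bC^*$. Fix a linearized ample $\bQ$-line bundle $\cO(1)$, with stable locus $\cX^s$, and an $S^1$-invariant K\"ahler form with moment map $\mu$. Signs are chosen so that $\mu$ and the weights of $\cO(1)$ increase along orbits as $|t|$ increases.

\begin{assumption}\label{assump:X}
On each fixed component, $\mu$ and the weight of $\cO(1)$ are non-zero and of the same sign. Moreover $\cX^s=T\cdot\mu^{-1}(0)\neq\emptyset$.
\end{assumption}

This says that $0$ is a regular level and that the symplectic and GIT quotients agree. For a toric K\"ahler quotient, or a metric induced by an equivariant closed embedding in $\bP^{k}\times\bC^{l}$, any non-empty regular level satisfies it after shifting $\mu$ and the linearization.

Let $\cS=[\cX^s/T]$. Let $A\subset S$ be the set of stable orbits that are not closed in $X$, and let $A'$ be the union of $A$ with all compact curves in $S$. By semi-projectivity, both sets are Zariski closed.

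\begin{definition}\label{def:Brane}
An \emph{invariant brane} is a properly embedded, possibly disconnected, $S^1$-invariant Lagrangian suborbifold $\cL\subset\mu^{-1}(0)$ such that $\bcL=[\cL/S^1]\subset\cS$ meets $A'$ in a compact set. A \emph{sector} $\nu$ is an oriented connected component of $\cI\bcL$. Its Thom class in $\cI\cS$, supported on $\nu$, is denoted $\alpha_\nu$.
\end{definition}

We say that we are in the \emph{Calabi-Yau case} if $\dim\cX=3$ and $T$ preserves a nowhere vanishing algebraic 3-form $\Omega$. We assume this only where stated.

\begin{lemma}\label{lem:CY}
In the Calabi-Yau case, $\cS$ is a holomorphic symplectic surface, its twisted sectors are points of age $1$, and $\dim A\leq1$.
\end{lemma}

\begin{proof}
Contracting $\Omega$ with the generating vector field gives the symplectic form. So the isotropy groups of $\cS$ are finite subgroups of $\mathrm{SL}_2$, and they act freely away from the origin. At a fixed point of $\cX$ the tangent weights sum to zero and are not all zero, so both signs occur. Hence the attracting and repelling sets of each fixed component have dimension at most $2$.
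\end{proof}

\subsection{The corresponding orbifold $\tcX$}
Let $\tcX=[(\cX\times\bC^2)^s/T]$, with weights $1,-1$ on the coordinates $a,b$ and with the linearization pulled back from $\cX$. Let $T\times T_\epsilon$ act by $(t,s)[x,a,b]=[tx,a,sb]$. The function $\pi=ab$ is $T$-invariant, and $\pi^{-1}(\bC^*)\cong\cX\times\bC^*$. We identify $\cX$ with $\pi^{-1}(1)$.

The open set $\{x\in\cX^s\}$ is the total space of $N\oplus N^{-1}$ over $\cS$, where $N$ is the line bundle with fiber coordinate $a$. The equivariant Chern classes of the two summands are
$$
\sw=c_1(N)-\su\qquad\text{and}\qquad\epsilon-\sw.
$$
We also write $\sw$ for the class of the divisor $\{a=0\}$ in $\tcX$. The \emph{winding} of $\beta\in H_2(\tX;\bZ)$ is $d(\beta)=\int_\beta\sw$.

\begin{lemma}\label{lem:Geometry}
The stack $\tcX$ is a semi-projective orbifold, and it is Calabi-Yau in the Calabi-Yau case. Moreover:
\begin{enumerate}
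\item Its $T$-fixed locus is $\cS\sqcup(\cX^T\times\bC)$.
\item A non-constant orbit with a limit in $\cS$ has the form $[tx,1,0]$ or $[tx,0,1]$ with $x\in\cX^s$.
\item If $x\in\cX^s$ and an orbit $[tx,a,b]$ has a limit outside $\cS$, then $Tx\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Hilbert-Mumford criterion, $(x,a,b)$ is unstable in exactly two cases: $b=0$ and $\lim_{t\to0}tx$ exists with $\mu>0$; or $a=0$ and $\lim_{t\to\infty}tx$ exists with $\mu<0$. All other points are stable. This gives the first assertion and (1). In the Calabi-Yau case, contracting $\Omega\wedge da\wedge db$ gives a volume form.

Part (2) holds because $T$ acts on $N$ and $N^{-1}$ with opposite weights. In (3) the limit is a point $[x_0,a_0,b_0]$ with $x_0$ fixed, and $x_0$ lies in the closure of $Tx$.
\end{proof}

\subsection{The thimble and the insertions}\label{sect:Insertions}
The orbifold $\tcX$ is also the symplectic reduction of $\cX\times\bC^2$ at $\mu+|a|^2-|b|^2=0$. The thimble $\tcL$ is the reduction of $\cL\times\{b=\bar a\}$, so it is a properly embedded $S^1$-invariant Lagrangian. It is a copy of the total space of $N|_{\bcL}$. It meets $\pi^{-1}(0)$ in $\bcL$ and is disjoint from $\cX^T\times\bC$.

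For a sector $\nu$, put $\delta_\nu=1$ if its isotropy element acts trivially on $N$, and $\delta_\nu=0$ otherwise. Let $\theta_\nu$ be the $S^1$-equivariant Thom class of the component of $\cI\tcL$ containing $\nu$. This component meets $\cI\cS$ cleanly, with excess bundle $N$ if $\delta_\nu=1$ and $0$ otherwise. We orient it so that
\begin{equation}\label{eqn:Theta}
\theta_\nu|_{\cI\cS}=\sw^{\delta_\nu}\alpha_\nu .
\end{equation}
In the Calabi-Yau case $\theta_\nu$ has Chen-Ruan degree $4$.

The components of $\cI\tcX$ whose isotropy element has trivial image in $T$ map to $[\cI\cX/T]$, and this map is invariant under $T\times T_\epsilon$. For $\gamma\in H^*_{\CR,T}(\cX)$, the \emph{canonical lift} $\tgamma\in H^*_{\CR,T\times T_\epsilon}(\tcX)$ is the pullback of $\gamma$, extended by zero. It restricts to $\gamma$ on $\pi^{-1}(1)$. On $\cS$ it restricts to the Kirwan image of the untwisted part of $\gamma$. In particular,
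\begin{equation}\label{eqn:Lift}
\deg\gamma>0\quad\Longrightarrow\quad\tgamma|_{\cS}\in H^{>0}(\cS),\ \text{with no dependence on }\su,\epsilon .
\end{equation}

\subsection{Examples of construction}\label{sect:Examples}

\subsubsection{Aganagic-Vafa branes}\label{sect:AV}
Let $\cX$ be a toric Calabi-Yau 3-orbifold and $\cL$ an inner or outer Aganagic-Vafa brane with framing $\mathfrak b/\mathfrak a$. Take for $T$ the framing subtorus. The invariants of \cite{FLT12} do not change when $\cL$ slides along its edge, so we may assume that its level is regular. The product of the homogeneous coordinates is $T$-invariant and vanishes exactly on the toric boundary. Hence $A'$ lies in the toric boundary of $S$, which $\bcL$ meets in one point. So $\cL$ is an invariant brane.

If $\cL$ is outer, slide it outwards until $\mu<0$ at all fixed points. Then $\{a\neq0\}\cong\cX\times\bC$. In the coordinates of \cite{LY22}, the cocharacter of $T$ is $(\mathfrak a,\mathfrak b,0)$, and the divisors $\{a=0\}$, $\{b=0\}$ have ray generators $(-\mathfrak a,-\mathfrak b,1,1)$, $(0,0,1,1)$. The fan of $\tcX$ has convex support and extends that of $\cX\times\bC$ by one ray. These properties determine it, so it is the fan of \cite[Section 2.4]{LY22}.

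For example, $\bC^3$ with weights $(1,1,-2)$ gives $\Tot(\cO_{\bP^2}(-1)\oplus\cO_{\bP^2}(-2))$. The thimble meets $\bP^2$ transversally in one point, so disks are counted by rational curves through a point.

\subsubsection{Non-toric targets}
If $V$ is a weak del Pezzo surface with a $\bC^*$-action, the canonical lift of the action to $\Tot(K_V)$ preserves the volume form. The blow-up of $\bP^2$ at three collinear points is a non-toric example. One can also take $[\bC^3/G]$ for any finite $G\subset\mathrm{GL}_2\subset\mathrm{SL}_3$, with the faithful action induced by the weights $(1,1,-2)$.

Further examples are the conic bundles $\{yz=s_B\}\subset\Tot(\cO_S(B)\oplus\cO_S)$, with weights $1,-1$ on $y,z$. Here $B=\{s_B=0\}$ is a smooth curve in an affine holomorphic symplectic surface $S$. The fixed locus is $B$, which may have any genus.

\section{Gromov-Witten invariants and localization}\label{sect:GW}

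We use twisted stable maps whose marked gerbes are not trivialized \cite{AV02, AGV08}, and descendant classes $\bpsi$ from the coarse curve. Our curves have $n$ interior markings and $h\geq1$ further markings $p_1,\dots,p_h$. Always $\beta\neq0$. For $\gamma_i\in H^*_{\CR,T}(\cX)$ and $k_i\geq0$, write
$$
\bga=\prod_{i=1}^n\bpsi_i^{k_i}\ev_i^*\gamma_i,\qquad\tbga=\prod_{i=1}^n\bpsi_i^{k_i}\ev_i^*\tgamma_i .
$$

We use two general results on a Deligne-Mumford stack $\cM$ with a perfect obstruction theory.
\begin{itemize}
\item \emph{Virtual localization} \cite{GP99, CKL17}. For a $T$-equivariant theory, the fixed part is a perfect obstruction theory on $\cM^T$. The class $[\cM]^\vir$ is the pushforward of $[\cM^T]^\vir/e(N^\vir)$, where $N^\vir$ is the moving part.
\item \emph{Cone reduction} \cite{KiemLi13}. If the obstruction sheaf surjects onto $\cO_{\cM}$, then the intrinsic normal cone is supported in the kernel. In particular $[\cM]^\vir=0$.
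\end{itemize}

\subsection{Closed invariants of $\tcX$}

\begin{lemma}\label{lem:Compact}
In $\Mbar_{g,n+h}(\tcX,\beta)$, the locus where $p_1$ maps to $\bcL$ is compact. If $d(\beta)\neq0$, it equals the locus where $p_1$ maps to $\tcL$.
\end{lemma}

\begin{proof}
Evaluation maps are proper by semi-projectivity. For the first claim it suffices to show that if $p_1$ maps to $s\in S$, then $s\in A'$. The fiber of the evaluation map over $s$ is proper and $T$-invariant, so it contains a fixed map. This map has a non-constant component through $s$. Either that component lies in $S$, or it is an orbit closure and $s\in A$ by Lemma \ref{lem:Geometry}.

The divisor $\{a=0\}$ lies in $\pi^{-1}(0)$, and $\pi$ is constant on connected compact curves. So curves with $d(\beta)\neq0$ lie in $\pi^{-1}(0)$, which gives the second claim.
\end{proof}

All closed integrals below therefore have compactly supported integrands. With non-localized insertions they are polynomials in the equivariant parameters.

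\subsection{Fixed open maps}
We close up invariant disks by adding divisors to $\cX$. Let $T$ act with weight one on the coordinate $a$ of $\bP^1$, and set
$$
\cY=\big[\big((\cX\times\bC^*)\cup(\cX^s\times\bP^1)\big)/T\big]=\cX\sqcup\cS_+\sqcup\cS_- .
$$
Here $\cS_+=\{a=0\}$ and $\cS_-=\{a=\infty\}$ are copies of $\cS$. They provide limits for the stable orbits as $t\to\infty$ and $t\to0$ respectively. The stack $\cY$ is smooth but usually not separated.

There is a version of $\cY$ over the base of $\pi$. Glue $\Tot(N)\times\bC$ to $\tcX$ along $\{x\in\cX^s,\ a\neq0\}$ by $(a,b)\mapsto(a,ab)$. Likewise glue $\Tot(N^{-1})\times\bC$ along $\{x\in\cX^s,\ b\neq0\}$ by $(a,b)\mapsto(b,ab)$. The result is a smooth stack
$$
\pi:\tcY=\tcX\sqcup(\cS_+\times\bC)\sqcup(\cS_-\times\bC)\longrightarrow\bC
$$
with an action of $T\times T_\epsilon$. Over $\bC^*$ it is $\cY\times\bC^*$.

Fix $g,n$ and $\vd\in(\bQ\setminus\{0\})^h$. Consider representable maps $f:\cC\to\tcY$ from $(n+h)$-pointed twisted curves of genus $g$, with finite automorphism group, such that
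$$
f^*(\cS_\pm\times\bC)=\sum_{\pm d_j>0}|d_j|\,p_j .
$$
Here $p_j$ is counted with degree one. These maps form a Deligne-Mumford stack; algebraicity does not require a separated target \cite{HR19}. Relative to the stack of twisted curves, it has the usual obstruction theory $R\Gamma(\cC,f^*T^{\log}_{\tcY})$, where $T^{\log}_{\tcY}$ is logarithmic along the added divisors.

For a $T$-fixed map, $p_j$ is the point $z=\infty$ of a rational component mapped by $z\mapsto z^{d_j}y$ for some $y\in\tcX$. We call this component a \emph{tail}. Represent points of $\cS$ in $\mu^{-1}(0)$, so that $|a|$ and $|b|$ are defined. On a tail with $d_j>0$, replace the map $(a,\pi/a)$ on $|a|\leq1$ by $(a,\pi\bar a)$. Do the same, with $a$ and $b$ exchanged, if $d_j<0$. This gives a continuous map to $\tX$, whose homology class is the \emph{degree} of $f$. The degree is locally constant in families.

Let $\tcF_{\vd}$ be the $T$-fixed locus of degree $\beta$, and let $\cF_{\vd}$ be the corresponding fixed locus of maps to $\cY$. Then $\tcF_{\vd}$ restricts to $\cF_{\vd}\times\bC^*$ over $\bC^*$, and $\cF_{\vd}$ is empty unless $\sum d_j=d(\beta)$. A component joining two of the $p_j$ would be the whole curve and would have degree zero. So every tail sends $z=0$ to a fixed point of $\tcX$.

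\begin{lemma}\label{lem:Proper}
For fixed $g,n,h,\beta$, only finitely many $\tcF_{\vd}$ are non-empty. The map
$$
(\ev_{p_1},\dots,\ev_{p_h},\pi):\tcF_{\vd}\to(\cI\cS)^h\times\bC
$$
is proper, and its image lies over $A^h\times\bC$.
\end{lemma}

\begin{proof}
The claim about the image is Lemma \ref{lem:Geometry}(3). The bundle $\cO(1)$ descends to an ample bundle on $\tX$ with weight zero on $S$. Its degree on the $j$-th modified tail is $|d_j|$ times the absolute value of its non-zero weight at $z=0$. So $\beta$ bounds the $|d_j|$ and the degrees of all other components. The denominators of the $d_j$ are bounded by the isotropy orders of $\cS$. This gives the first claim and shows that $\tcF_{\vd}$ has finite type.

We check the valuative criterion over a discrete valuation ring $R$ with fraction field $K$, allowing finite extensions. Take a $K$-point whose image extends over $R$. The complement of $z=0$ in the $j$-th tail is $[\bA^1/\mu_r]$, with coordinate $\zeta$. It maps to the fiber of $N^{\pm1}$ over $(\ev_{p_j},\pi)$ by $\zeta^{r|d_j|}$. So this part has a unique fixed extension over $R$.

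It remains to extend a map to the separated stack $\tcX$, given its extension on the ends $\mathbb G_{m,R}$ of the tails. Let $\tX\to\tX_0$ be a projective morphism to an affine variety. On each tail the map to $\tX_0$ is regular on $\bA^1_K\cup\mathbb G_{m,R}$, hence on $\bA^1_R$ by normality. All components other than tails map to its value at $z=0$. Thus the map to $\tX_0$ extends over $R$.

Since $\tX\to\tX_0$ is projective, stable reduction for maps \cite[Section 4.2]{FP97} and for twisted structures \cite[Section 6]{AV02} now give a unique stable extension. They do not alter the ends, where the family is already smooth and the map is non-constant. The limit is fixed because the fixed locus is closed.
\end{proof}

\subsection{Open invariants of $(\cX,\cL)$}
Set $\varsigma(d)=(-1)^{d-1}\mathrm{sgn}(d)$ for $d\in\bZ$, and $\varsigma(d)=(-1)^{\lfloor|d|\rfloor}$ for $d\notin\bZ$. This is an orientation convention; for $d>0$ it is the sign in \cite[Theorem 1.1]{YZZ25}. Given sectors $\nu_1,\dots,\nu_h$, consider the class
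$$
\Theta=\frac{\tbga\cdot\prod_{j=1}^h\varsigma(d_j)\,\ev_{p_j}^*\alpha_{\nu_j}}{e_T(N^\vir)}
$$
on $\tcF_{\vd}$. By Lemma \ref{lem:Proper}, its support is proper over $\bC$. On the fiber $\cF_{\vd}$, the class $\tbga$ restricts to $\bga$. Also $N^\vir$ restricts to the virtual normal bundle for maps to $\cY$, because $T$ acts trivially on $R\Gamma(\cC,\cO)$.

\begin{definition}\label{def:Open}
The \emph{open invariant} of genus $g$, degree $\beta$ and ordered boundary profile $(\vd,\vnu)$ is
$$
\inner{\bga}^{\cX,\cL}_{g,\beta,(\vd,\vnu)}=\int_{[\cF_{\vd}]^\vir}\Theta\ \in\bQ[\su^{\pm1}].
$$
\end{definition}

In the Calabi-Yau case, primary insertions of degree $2$ give a rational number. The next lemma shows that Definition \ref{def:Open} is the localization formula for open stable maps used in \cite{KL01, FLT12}.

\begin{lemma}\label{lem:KatzLiu}
The locus $\bigcap_j\ev_{p_j}^{-1}(\nu_j)\subset\cF_{\vd}$ is the $S^1$-fixed locus of open stable maps to $(\cX,\cL)$ of the given type. The moving parts of the two virtual tangent bundles agree as real equivariant virtual bundles. The fixed parts differ by the normal bundles of the $\nu_j$ in $\cI\cS$.
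\end{lemma}

\begin{proof}
Since $\cL$ contains no fixed point, a fixed open map has no boundary nodes, and its components with boundary are disks or annuli mapped by $z\mapsto z^dx$. Annuli do not occur, because $\mu$ is strictly monotone along orbits. Extending each disk to $|z|\leq\infty$ gives a point of $\cF_{\vd}$. Cutting the tails along $\mu=0$ is the inverse operation.

On a tail, the action trivializes $f^*T^{\log}_{\cY}$ over $0<|z|\leq\infty$, with fiber $T_x\cX=T_x\cL\otimes\bC$. Write a section along $|z|=1$ as $\sum v_kz^k$. In the twisted case $k$ is rational and $v_k$ lies in the corresponding eigenspace of the monodromy. The $k$-th term has weight $-k/d$. The section extends across $p_j$ if $v_k=0$ for $k>0$. It is tangent to $\cL$ if $v_k=\bar v_{-k}$ for $k\geq0$.

On the moving part, the conditions $v_k=s\bar v_{-k}$ for $k>0$, with $0\leq s\leq1$, give an equivariant homotopy between the two boundary problems. On the fixed part, the only difference is the condition $v_0\in T_x\cL$. The same comparison applies to the tangent bundle of the domain, with frame $z\partial_z$. Its fixed part cancels the orbit direction, leaving the normal bundle of $\nu_j$.
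\end{proof}

\begin{remark}\label{rem:Toric}
For an Aganagic-Vafa brane, the constructions above, including the homotopy, are equivariant for the compact form of the Calabi-Yau 2-torus $T'$. Localizing Definition \ref{def:Open} with respect to $T'$ therefore gives the graph sum of \cite{FLT12, LY22} restricted to the framing subtorus, up to the choice of orientation.

In the outer case, the winding number in \cite{LY22} is $\mathfrak a d$, the class $\iota_*\beta'$ is our $\beta$, and the element $\widetilde k$ specifies our $\nu$. By \eqref{eqn:Theta}, for a suitable orientation, $\theta_\nu$ has the same restrictions to the torus-fixed points as the class $\tgamma_{\widetilde k}|_{\su_4=0}$ of \cite{LY22}. So the closed invariants agree as well.
\end{remark}

\section{Numerical open/closed correspondence}\label{sect:Numerical}

\subsection{The statements}
Let $\cX$ satisfy Assumption \ref{assump:X}, let $\cL$ be an invariant brane with a sector $\nu$, and suppose that $d=d(\beta)\neq0$. Write $p=p_1$.

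\begin{theorem}\label{thm:Disk}
In the Calabi-Yau case, for classes $\gamma_i$ of positive degree and all $k_i\geq0$,
$$
\inner{\bga}^{\cX,\cL}_{0,\beta,(d,\nu)}=\int_{[\Mbar_{0,n+1}(\tcX,\beta)]^\vir}\tbga\cdot\ev_p^*\theta_\nu\quad\text{in }\bQ[\su].
$$
\end{theorem}

If all $\gamma_i$ have degree $2$ and all $k_i=0$, the right side has degree zero in $\su$. It then equals the non-equivariant integral, which gives Theorem \ref{thm:IntroDisk}. Requiring positive degree loses nothing, since the left side is $\bQ[\su]$-linear and $1$ can be replaced by $\su$.

\begin{theorem}\label{thm:General}
For $\cX$ of any dimension, any insertions, and all sufficiently large $m$,
$$
\inner{\bga}^{\cX,\cL}_{0,\beta,(d,\nu)}=\int_{[\Mbar_{0,n+1}(\tcX,\beta)]^\vir}\tbga\cdot(-d\bpsi_p)^m\,\ev_p^*(\sw^{-m}\theta_\nu)\quad\text{in }\bQ[\su^{\pm1}].
$$
\end{theorem}

The class $\sw^{-m}\theta_\nu$ is defined because $\sw+\su$ is nilpotent on $\tcL$.

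We prove both theorems by $T$-localization on $\Mbar_{g,n+h}(\tcX,\beta)$, keeping $g$ and $h$ general for later use. We also retain $T_\epsilon$-equivariance, and expand in $\bQ[\su^{\pm1}][[\epsilon]]$.

An \emph{$\cS$-vertex} of a $T$-fixed map $f$ is a one-dimensional connected component of $f^{-1}(\cS)$. The nodes joining it to the rest of the curve have smoothing parameters of non-zero weight. So $\cS$-vertices, with their genera and markings, persist in fixed families. If $p_j$ maps to $\cS$, then by Lemma \ref{lem:Geometry} either it lies on an $\cS$-vertex, or it is the point $z=\infty$ of a component
$$
z\mapsto[z^{d_j}x,1,0]\quad(d_j>0)\qquad\text{or}\qquad z\mapsto[z^{d_j}x,0,1]\quad(d_j<0).
$$
Let $\cG_{\vd}$ be the open and closed part of the fixed locus where every $p_j$ is of the second kind, with the given $d_j$.

\subsection{Matching contributions}
Write $0^!$ for the Gysin map of $\{0\}\subset\bC$.

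\begin{lemma}\label{lem:Tails}
The stack $\cG_{\vd}$ is the fiber of $\tcF_{\vd}$ over $0$, and
\begin{equation}\label{eqn:Virtual}
[\cG_{\vd}]^\vir=\epsilon^{h-1}\,0^![\tcF_{\vd}]^\vir .
\end{equation}
At $\epsilon=0$ we have
\begin{equation}\label{eqn:Normal}
\bpsi_{p_j}=-\frac{\ev_{p_j}^*\sw}{d_j},\qquad
\frac{e(N^\vir_{\tcF})}{e(N^\vir_{\cG})}=\prod_{j=1}^h\varsigma(d_j)\,\ev_{p_j}^*\sw^{-\delta_j},
\end{equation}
where $\delta_j=1$ if $d_j\in\bZ$ and $\delta_j=0$ otherwise. If $p_j$ maps to $\nu_j$, then $\delta_j=\delta_{\nu_j}$.
\end{lemma}

\begin{proof}
We work near $p_j$ with $d_j>0$; for $d_j<0$, exchange $a$ and $b$. Take a fixed family over any base, and an equivariant coordinate $\zeta$ at $p_j$ on a chart with isotropy $\mu_r$. Comparing weights shows that $a$ is a unit times $\zeta^{rd_j}$ and that $b=0$. So a neighborhood of $p_j$ maps to $\Tot(N)=\{b=0\}\subset\tcX$. This is also the fiber over $0$ of the chart $\Tot(N)\times\bC$ of $\tcY$. Away from the $p_j$, both moduli problems concern maps to $\tcX$. This identifies the two stacks. The expression for $a$ also gives the formula for $\bpsi_{p_j}$ and the last assertion.

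Let $E=f^*T_{\tcX}$ and $E''=f^*T^{\log}_{\tcY}$. Let $E'\subset E$ agree with $E$ away from the $p_j$, and equal $f^*T_{\tcX}(-\log\{a=0\})$ near $p_j$. Along $b=0$, the differential of $(a,b)\mapsto(a,ab)$ sends $a\partial_a$ to $a\partial_a$ and $\partial_b$ to $a\partial_\pi$. It thus gives an inclusion $E'\subset E''$. The two quotients are supported at the $p_j$. Their invariant sections have the following bases and Chern roots, with $l\in\bZ$:
$$
\begin{array}{llll}
E/E': & \zeta^{-rl}a\partial_a, & -l\bpsi_{p_j}, & 0<l\leq|d_j|,\\[2pt]
E''/E': & \zeta^{rl}\partial_\pi, & \epsilon+l\bpsi_{p_j}, & 0\leq l<|d_j|.
\end{array}
$$

The class $\bpsi_{p_j}$ has non-zero $T$-weight, so only the terms with $l=0$ are fixed. Hence $R\Gamma(E')^{\mathrm{fix}}=R\Gamma(E)^{\mathrm{fix}}$, and there is a distinguished triangle
$$
R\Gamma(E)^{\mathrm{fix}}\longrightarrow R\Gamma(E'')^{\mathrm{fix}}\longrightarrow\bC_\epsilon^{\oplus h}.
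$$
Its second arrow is the differential of $(\pi(p_1),\dots,\pi(p_h)):\tcF_{\vd}\to\bC^h$. Locally on the curve, the arrows are induced by morphisms of targets, so they are compatible with the obstruction theories. By functoriality of virtual classes \cite[Proposition 5.10]{BF97}, $[\cG_{\vd}]^\vir$ is the Gysin pullback of $[\tcF_{\vd}]^\vir$ along $\{0\}\subset\bC^h$. The map to $\bC^h$ factors through the diagonal, and the excess intersection formula gives \eqref{eqn:Virtual}.

The moving terms give
$$
\frac{e(N^\vir_{\tcF})}{e(N^\vir_{\cG})}=\prod_{j=1}^h\frac{\prod_{0<l<|d_j|}(\epsilon+l\bpsi_{p_j})}{\prod_{0<l\leq|d_j|}(-l\bpsi_{p_j})}.
$$
At $\epsilon=0$ the factors cancel up to sign, except for $l=|d_j|$ when $d_j\in\bZ$. This gives \eqref{eqn:Normal}.
\end{proof}

\begin{lemma}\label{lem:Specialize}
If $c\in A_*(\tcF_{\vd})$ restricts over $\bC^*$ to $[\cF_{\vd}]^\vir\times[\bC^*]$, then
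$$
\int_{0^!c}\Theta=\inner{\bga}^{\cX,\cL}_{g,\beta,(\vd,\vnu)}.
$$
\end{lemma}

\begin{proof}
The support of $\Theta$ is proper over $\bC$. So $\Theta\cap c$ pushes forward to a multiple of $[\bC]$ in Borel-Moore homology. Gysin restriction to $0$ and to $1$ computes this multiple as the two sides of the formula.
\end{proof}

\subsection{Vanishing arguments}

\begin{lemma}\label{lem:Vanish}
Assume that we are in the Calabi-Yau case and that all $\gamma_i$ have positive degree. Let $\cG$ be a connected component of $\Mbar_{g,n+h}(\tcX,\beta)^T$ on which every $p_j$ maps to $\cS$. Suppose that its maps have an $\cS$-vertex which has positive genus or contains some $p_j$. Then
$$
\int_{[\cG]^\vir}\frac{\Xi\cdot\tbga\cdot\prod_j\ev_{p_j}^*\alpha_{\nu_j}}{e(N^\vir)}=0
$$
for every polynomial $\Xi$ in $\epsilon$, the Hodge classes, the $\bpsi_{p_j}$ and the $\ev_{p_j}^*\sw$.
\end{lemma}

\begin{proof}
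Pass to a finite cover on which such a vertex $v$, and the $k$ nodes joining it to the rest of the curve, are labeled. Up to gerbes, $\cG$ is then open and closed in a fiber product
$$
\cM_v\times_{(\cI\cS)^k}\cG'.
$$
Here $\cM_v$ is a component of a space of stable maps to $\cS$, and $\cG'$ is a fixed locus of possibly disconnected stable maps to $\tcX$. The fixed part of $T_{\tcX}|_{\cS}$ is $T_{\cS}$. So the normalization sequence shows that $[\cG]^\vir$ is a constant multiple of the diagonal Gysin pullback of $[\cM_v]^\vir\times[\cG']^\vir$. It also shows that the integrand is a sum of products of classes from the two factors.

\emph{Case I: $f$ is non-constant on $v$.} The symplectic form and $df$ define a map
$$
H^1(\cC_v,f^*T_{\cS})\cong H^1(\cC_v,f^*\Omega_{\cS})\longrightarrow H^1(\cC_v,\omega)=\bC,
$$
which descends to the obstruction sheaf \cite[Section 6]{KiemLi13}. It is Serre dual to the non-zero section $df$, so it is surjective. Hence $[\cM_v]^\vir=0$. This also holds equivariantly, as both tori act trivially on $\cS$.

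From now on $f$ is constant on $v$. Since $\beta\neq0$, we have $k\geq1$, and the $k$ nodes map to $A$. We take $\cG'$ connected. The relevant fibers of $\cM_v$ are then connected too, so $\cG$ is the whole fiber product. Let $g_v$ be the genus of $v$.

\emph{Case II: the monodromy on $v$ is trivial and $g_v>0$.} Here $\cM_v=\Mbar_{g_v,n_v}\times\cS$, with obstruction bundle $\bE^\vee\otimes T_{\cS}$. The Chern roots of $T_{\cS}$ are opposite. By Mumford's relation $c(\bE)c(\bE^\vee)=1$ \cite{Mumford83}, the Euler class is $c_2(T_{\cS})^{g_v}$. Its pullback to $\cG$ is zero, because $v$ maps to $A$ and $\dim A\leq1$.

In the two remaining cases, either $v$ contains some $p_j$, or $v$ has non-trivial monodromy and maps to an isolated orbifold point. In both cases $v$ is confined to a compact subset of $A$. The evaluation map of $\cG'$ at the $k$ nodes and at the $p_j$ outside $v$ is proper. Its image lies over $A^k\times A'\times\dots\times A'$, by the proof of Lemma \ref{lem:Compact}. Push forward along this map, apply the K\"unneth formula in Borel-Moore homology, and pair the factors over $A'$ with the classes $\alpha_{\nu_j}$.

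Our integral becomes a combination of integrals over $[\cM_v]^\vir$ in which each node carries a class supported over $A$. On the untwisted sector such a class has degree at least $2$. By \eqref{eqn:Lift}, we conclude:
\begin{itemize}
\item[$(*)$] Every untwisted special point of $v$ carries a class of positive degree in $H^*(\cS)$. At a node or a point $p_j$, the degree is at least $2$.
\end{itemize}

\emph{Case III: the monodromy is trivial, $g_v=0$, and $v$ contains some $p_j$.} By stability, $v$ has a third special point besides $p_j$ and a node. By $(*)$, the classes at these three points have total degree greater than $4$. Their product on $\cS$ is zero.

\emph{Case IV: the monodromy is non-trivial.} Now $\cM_v$ is a component of $\Mbar_{g_v,n_v}(BG)$ with $G\subset\mathrm{SL}_2$. Its virtual class is the Euler class of $\bV=H^1(\cC_v,f^*T_{\cS})$. By Riemann-Roch, $\bV$ has rank $2g_v-2+n_{\mathrm{tw}}$, where $n_{\mathrm{tw}}$ is the number of twisted special points. If the rank is positive, then $e(\bV)=0$ by Lemma \ref{lem:Euler}. Otherwise $(g_v,n_{\mathrm{tw}})$ is $(0,2)$ or $(1,0)$, and $v$ has an untwisted special point. The evaluation map at that point is constant, so the class given by $(*)$ pulls back to zero.
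\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem \ref{thm:Disk}]
Set $\epsilon=0$ and localize the right side. The thimble is disjoint from $\cX^T\times\bC$, so $p$ must map to $\cS$. By \eqref{eqn:Theta} and Lemma \ref{lem:Vanish}, the components where $p$ lies on an $\cS$-vertex contribute zero. The others make up the stacks $\cG_{d'}$.

On $\cG_{d'}$, the power of $\sw$ in \eqref{eqn:Theta} cancels the one in \eqref{eqn:Normal}. So $\cG_{d'}$ contributes the integral of $\Theta$ over $0^![\tcF_{d'}]^\vir$. In genus zero $H^1(\cC,\cO)=0$, so $[\tcF_{d'}]^\vir$ restricts over $\bC^*$ to $[\cF_{d'}]^\vir\times[\bC^*]$. By Lemma \ref{lem:Specialize}, the contribution is $\inner{\bga}^{\cX,\cL}_{0,\beta,(d',\nu)}$. This is zero unless $d'=d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:General}]
If $p$ lies on an $\cS$-vertex, then $\bpsi_p$ has weight zero and is nilpotent. There are finitely many fixed components, so these contribute zero for large $m$. On $\cG_{d'}$ the new factor is the constant $(d/d')^m$, by \eqref{eqn:Normal}. The second paragraph of the previous proof did not use the Calabi-Yau condition, and it finishes the argument.
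\end{proof}

\begin{remark}
For the unit circle in $\bC$, the disk invariant of winding $d$ is $\pm d^{d-2}\su^{1-d}/d!$. For $d\geq2$ this is not a polynomial in $\su$. So Theorem \ref{thm:General} can fail for $m=0$.
\end{remark}

\section{Correspondence in all genera}\label{sect:AllGenus}

Let $\iota:\cI\cS\to\cI\tcX$ be the inclusion. The thimble is not preserved by $T_\epsilon$, so we use instead the classes $\iota_*\alpha_\nu$, which are supported on $\bcL$.

\begin{theorem}\label{thm:AllGenus}
Let $\cL$ be an invariant brane in the Calabi-Yau case, and let all $\gamma_i$ have positive degree. For all $g\geq0$, $h\geq1$, $\beta\neq0$, sectors $\nu_j$ and integers $m_j\geq0$,
\begin{multline*}
\int_{[\Mbar_{g,n+h}(\tcX,\beta)]^\vir}\Lambda_g(\epsilon)\cdot\tbga\cdot\prod_{j=1}^h\bpsi_{p_j}^{m_j}\ev_{p_j}^*(\iota_*\alpha_{\nu_j})\\
=\epsilon^{2g+h-1}\sum_{\vd}\inner{\bga}^{\cX,\cL}_{g,\beta,(\vd,\vnu)}\prod_{j=1}^h\frac{\su^{m_j+\delta_{\nu_j}}}{d_j^{m_j}}+O(\epsilon^{2g+h}).
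\end{multline*}
\end{theorem}

The sum is finite by Lemma \ref{lem:Proper}. Lagrange interpolation in the variables $1/d_j$ therefore expresses each open invariant as a finite linear combination of these leading coefficients.

The proof needs one more step. Let $\tcF^0_{\vd}\subset\tcF_{\vd}$ be the open and closed substack of maps with no $\cS$-vertex of positive genus. It contains the part of $\tcF_{\vd}$ over $\bC^*$.

\begin{lemma}\label{lem:Reduced}
There is a $T_\epsilon$-equivariant class $[\tcF^0_{\vd}]^\red$ such that
$$
[\tcF^0_{\vd}]^\vir=e(\bE^\vee\otimes\bC_\epsilon)\cap[\tcF^0_{\vd}]^\red .
$$
Non-equivariantly, it restricts over $\bC^*$ to $[\cF_{\vd}]^\vir\times[\bC^*]$.
\end{lemma}

\begin{proof}
The map $d\pi:f^*T^{\log}_{\tcY}\to\cO_{\cC}\otimes\bC_\epsilon$ has cokernel $\cO_{f^{-1}(\cS)}$, where $\cS\subset\tcX$ is the critical locus. On $\tcF^0_{\vd}$, the locus $f^{-1}(\cS)$ consists of trees of rational curves and zero-dimensional pieces, so this cokernel has no $H^1$. Hence $d\pi$ is surjective on $H^1$.

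Since $\pi\circ f$ is constant, the map on $H^1$ kills the image of the deformations of the domain. Its target has $T$-weight zero. We obtain a surjection from the obstruction sheaf of $\tcF^0_{\vd}$ onto $\bE^\vee\otimes\bC_\epsilon$.

Apply cone reduction locally to each coordinate of $\bE^\vee$. It shows that the intrinsic normal cone is supported in the kernel of the induced map from the obstruction bundle stack. Define $[\tcF^0_{\vd}]^\red$ by intersecting the cone with the zero section of this kernel. The first assertion is then the excess intersection formula. Over $\bC^*$ the obstruction theory is the direct sum of that of $\cF_{\vd}$ and $R\Gamma(\cC,\cO)$, and the surjection is the projection to $H^1(\cC,\cO)$. This gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:AllGenus}]
Localize with respect to $T$. Every $p_j$ must map to $\cS$, and
$$
\iota^*\iota_*\alpha_{\nu}=\big(\sw(\epsilon-\sw)\big)^{\delta_\nu}\alpha_\nu .
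$$
By Lemma \ref{lem:Vanish}, only the loci $\cG_{\vd}\cap\tcF^0_{\vd}$ contribute. Mumford's relation gives $\Lambda_g(\epsilon)\,e(\bE^\vee\otimes\bC_\epsilon)=\epsilon^{2g}$. So \eqref{eqn:Virtual} and Lemma \ref{lem:Reduced} give
$$
\Lambda_g(\epsilon)\cap[\cG_{\vd}\cap\tcF^0_{\vd}]^\vir=\epsilon^{2g+h-1}\,0^![\tcF^0_{\vd}]^\red .
$$

The rest of the integrand has compact support, and its denominators have non-zero $T$-weights. Its integral over $0^![\tcF^0_{\vd}]^\red$ is therefore a power series in $\epsilon$. By \eqref{eqn:Normal}, the constant term is
$$
\int_{0^![\tcF^0_{\vd}]^\red}\Theta\cdot\prod_{j=1}^h\frac{\ev_{p_j}^*(-\sw)^{m_j+\delta_{\nu_j}}}{d_j^{m_j}} .
$$
The points $p_j$ map to $A$, and $\alpha_{\nu_j}c_1(N)$ vanishes over $A$ for dimension reasons. So we may replace $-\sw$ by $\su$. Lemma \ref{lem:Specialize} now gives the stated formula.
\end{proof}

\appendix

\section{A vanishing result for Hurwitz-Hodge bundles}

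\begin{lemma}\label{lem:Euler}
Let $G\subset\mathrm{SL}_2(\bC)$ be finite, with standard representation $V$. Let $\cM$ be a component of $\Mbar_{g,n}(BG)$ with non-trivial monodromy. If $\bV=H^1(\cC,f^*V)$ has positive rank, then $e(\bV)=0$ in $H^*(\cM;\bQ)$.
\end{lemma}

For cyclic $G$ this follows from the Mumford relation of \cite{BGP08}. That case suffices when $\cX$ is a manifold or a toric orbifold. In general we apply to the Pfaffian a patching argument of Deligne for canonical extensions; compare \cite[Appendix B]{EV86}.

\begin{proof}
It suffices to work on a smooth projective variety $M$, generically finite over $\cM$, on which the locus $D$ of singular curves has simple normal crossings. The universal $G$-cover $P$ is a family of nodal curves. So the local system $(H^1(P,\bC)\otimes V)^G$ on $M\setminus D$ has unipotent local monodromy. Its canonical extension $(\cH,\nabla)$ fits into an exact sequence
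$$
0\to(H^0(P,\omega)\otimes V)^G\to\cH\to(H^1(P,\cO)\otimes V)^G\to0,
$$
whose outer terms are $\bV^\vee$ and $\bV$. The intersection form and the symplectic form of $V$ give a flat, non-degenerate symmetric form on $\cH$, for which $\bV^\vee$ is maximal isotropic. Thus the Pfaffian of the curvature of any smooth orthogonal connection on $\cH$ represents a non-zero constant times $e(\bV)$.

On a small polydisk, $\nabla=d+\sum R_i\,dz_i/z_i$. The $R_i$ are multiples of the logarithms of the local monodromies, so they are flat, skew, nilpotent and commuting. Patch the smooth orthogonal connections $\nabla-\sum R_i\,dz_i/z_i$ by a partition of unity. Choose the cover so fine that all its members through a given point lie in one such polydisk.

Away from $D$, the patched connection is locally $\nabla-\sum R_i\eta_i$ for scalar 1-forms $\eta_i$. Its curvature is $-\sum R_i\,d\eta_i$. The span of the $R_i$ consists of nilpotent matrices, so the Pfaffian vanishes identically on it. Hence the Pfaffian form is zero away from $D$, and by continuity on all of $M$.
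\end{proof}

\end{document}
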